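\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf F}
\newcommand{\bU}{\mathbf U}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dd}{\mathrm d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
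\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\title[Derived Series of Cartan-Type Unipotent Radicals]
{A Short Proof of Extremal Derived Length\\ for Cartan-Type Unipotent Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(U\) be the unipotent radical of the automorphism group of a height-one
Witt--Jacobson, special, or Hamiltonian Lie algebra, in at least two, three,
or four variables respectively, over a perfect field of characteristic
\(p\ge5\).  C.~Ma determined the lower central series of \(U\), proved that
\(U^{(j)}=\gamma_{2^j}(U)\), and computed the Frattini quotient and lower
\(p\)-central series over finite fields.  We give a short proof of these
results for all three families, in the form
\([\gamma_a(U),\gamma_b(U)]=\gamma_{a+b}(U)\) for all \(a,b\).  The required
Lie brackets come from identities that depend only on the product of two
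functions.  A determinant separates the Hamiltonian socle line from the
derived subgroup, in the resonant and nonresonant ranks alike.
\end{abstract}

\maketitle

\section{Introduction}

The derived length of a nilpotent group of class \(c\) cannot exceed
\(\lceil\log_2(c+1)\rceil\), because
\([\gamma_a,\gamma_b]\subseteq\gamma_{a+b}\).  Ma \cite{Ma} showed that this
bound is reached by the unipotent radicals \(U\) of the automorphism groups of
\[
 W(n;1)\quad(n\ge2),\qquad S(n;1)^{(1)}\quad(n\ge3),\qquad
 H(n;1)^{(2)}\quad(n=2r\ge4)
\]
in characteristic \(p\ge5\).  With \(D=n(p-1)\), and with
\(c=D-1,\ D-2,\ D-3\) in the three cases, the result is
\[
 U^{(j)}=\gamma_{2^j}(U),\qquad
 \operatorname{cl}(U)=c,\qquad
 \operatorname{dl}(U)=\lceil\log_2(c+1)\rceil .
\]
It comes with a description of every \(\gamma_j(U)\) and, over finite fields,
of the Frattini quotient and the lower \(p\)-central series.  This paper gives
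a shorter proof of all these statements.

The congruence filtration of \(U\), whose layers are spaces of vector fields,
was studied by Wilson \cite{Wilson}.  Kostrikin and Shafarevich \cite{KS}
studied generation of the positive part of a Cartan-type algebra by its
component of degree one; see also \cite[Ch.~4]{SF}, and
\cite{MaDerived,MaAug} for polynomial divergence-free fields.  We keep from
\cite{Ma} the method of comparing subgroups through their leading fields, the
Cartier and flux characters, and the use of shears as generators.  Two steps
account for most of the length of the proof there, and we replace both.

The first is the computation of brackets of homogeneous fields, which occupies
eight separate statements in \cite{Ma}.  We use expressions such as
\[
 \{fu,gv\}-\{fv,gu\}=\{fgu,v\}-\{fgv,u\},
\]
which involve \(f\) and \(g\) only through \(fg\).  The way the degree is
shared between the two factors then plays no role, and one calculation serves
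both the lower central and the derived series.  Cancellations of this kind are
familiar from the theory of simple Lie rings of derivations; see
\cite{Jordan,Skryabin} for that subject.

The second step is to show that the last congruence subgroup in type \(H\),
the socle line, meets \([U,U]\) trivially.  Ma uses a Calabi homomorphism when
\(p\nmid r+1\).  When \(p\mid r+1\), the argument of \cite[\S8]{Ma} passes
through linearization of unipotent groups, Fox calculus, and rational
cohomology of the symplectic group.  We lift the shears to unipotent matrices
of size \(p^r\) over a power series ring and take a determinant.  The setting
is the restricted Weyl algebra of Bezrukavnikov and Kaledin \cite{BK}, whose
automorphism group was studied inside the loop group of
\(\operatorname{PGL}_{p^r}\) by Bogdanova and Vologodsky \cite{BV}.  Only
substitutions of zero flux lift to that algebra.  We adjoin a \(p\)-th root of
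the deformation parameter, after which the flux shears lift too.  The link
between Calabi invariants and determinants of quantizations is known in real
symplectic geometry \cite[Appendix~B]{BP}, \cite[Proposition~5.4]{Charles}.
No result of these papers is needed below.

The theorems of Section~\ref{sec:main}, with Remark~\ref{rem:rank-one},
contain Theorems~3.1, 3.5, 3.6, 7.6, 7.9 and Corollary~3.2 of \cite{Ma}, and
the Witt--Jacobson and Hamiltonian parts of its Theorem~3.7.  The further
results of \cite{Ma} on group homology, Frobenius thickenings, arbitrary
height, and the contact scheme are separate from the series theorem and are
not treated here.

\section{Substitution groups and leading fields}
\label{sec:setup}

The field \(k\) is perfect of characteristic \(p\ge5\).  We write
\([g,h]=ghg^{-1}h^{-1}\).  A bracket of two additive groups of fields or
functions denotes the additive span of the brackets of their elements.

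\subsection{The three groups}

Let
\[
 O=k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)=\bigoplus_{d=0}^{D}O_d,
 \qquad D=n(p-1),
\]
with maximal ideal \(\fm\).  Then \(O_aO_b=O_{a+b}\), and \(O_D\) is spanned
by \(M=\prod_ix_i^{p-1}\).  The vector fields of degree \(d\) form the space
\(W_d=\sum_iO_{d+1}\partial_i\).

In type \(W\) we assume \(n\ge2\).  In type \(S\) we assume \(n\ge3\) and put
\[
 \omega=\dd x_1\wedge\cdots\wedge\dd x_n,\qquad
 D_{ij}(h)=\partial_jh\,\partial_i-\partial_ih\,\partial_j .
\]
In type \(H\) we assume \(n=2r\ge4\), write \(y_i=x_{r+i}\), and put
\[
 \omega=\sum_{i=1}^r\dd x_i\wedge\dd y_i,\qquad
 X_f(g)=\{f,g\}=\sum_{i=1}^r
 (\partial_{x_i}f\,\partial_{y_i}g-\partial_{y_i}f\,\partial_{x_i}g).
\]
Let \(U\) be the group of \(k\)-algebra automorphisms \(g\) of \(O\) such that
\(g(x_i)\equiv x_i\pmod{\fm^2}\) for all \(i\) and, in types \(S\) and \(H\),
\(g\omega=\omega\).  These conditions define a reduced algebraic group
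\(\bU\) with \(\bU(k)=U\).

The reduced automorphism group of the corresponding simple Lie algebra is the
reduced group of automorphisms of \(O\), required in types \(S\) and \(H\) to
preserve the line \(k\omega\) \cite[Theorems~3.1, 3.2, 3.5]{BaKo}.  Taking
linear parts splits it as \(\bU\rtimes\GL_n\) in types \(W\) and \(S\), and as
\(\bU\rtimes\operatorname{CSp}_{2r}\) in type \(H\).  The second factor is
connected and reductive.  The first acts unitriangularly on \(O\), and it is
connected because conjugation by dilations contracts it to the identity.  So
\(\bU\) is the unipotent radical.  We work with the abstract group \(U\) until
the last section.

\subsection{The congruence filtration}

For \(d\ge1\) put
\[
 U_d=\{g\in U:g(x_i)-x_i\in\fm^{d+1}\text{ for all }i\}.
\]
This is \(F^{d+1}U\) in the notation of \cite{Ma}; thus \(U_1=U\) and
\(U_D=1\).  An element of \(U_d\) acts on \(O\) as \(1+X\), and on forms as
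\(1+\cL_X\), up to operators raising degree by more than \(d\).  Here
\(X\in W_d\) is its \emph{leading field}.  The resulting map \(U_d\to W_d\) is
a homomorphism with kernel \(U_{d+1}\).  For \(d=1\) it is the quadratic jet,
denoted \(j_2\).

For a subgroup \(G\subseteq U\), let \(\gr_dG\subseteq W_d\) be the image of
\(G\cap U_d\), and let \(\gr G=\bigoplus_d\gr_dG\).  The identity
\([g,h]-1=(gh-hg)g^{-1}h^{-1}\) gives
\begin{equation}
\label{eq:commutator}
 [U_a,U_b]\subseteq U_{a+b},\qquad
 [\gr_aG,\gr_bG']\subseteq\gr_{a+b}[G,G'].
\end{equation}
Since the filtration is finite,
\begin{equation}
\label{eq:comparison}
 G\subseteq G'\ \text{ and }\ \gr G'\subseteq\gr G
 \quad\Longrightarrow\quad G=G'.
\end{equation}

\subsection{Exact fields and flux}

For \(d\ge1\), let \(\fg_d=W_d\) in type \(W\).  In the other types let
\(\fg_d\) consist of the \(X\in W_d\) with
\(\cL_X\omega=\dd\iota_X\omega=0\).  Then
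\(\gr U\subseteq\fg=\bigoplus_{d\ge1}\fg_d\).

By the K\"unneth formula, \(H^\bullet_{\dR}(O)\) is the exterior algebra on
the classes \([x_i^{p-1}\dd x_i]\).  The fields \(X\) for which
\(\iota_X\omega\) is exact are spanned by the \(D_{ij}(h)\) in type \(S\) and
are the \(X_h\) in type \(H\).  This gives a graded decomposition
\[
 \fg=\fe\oplus\fc\oplus\fz
\]
as follows, with \(\fe\oplus\fz\) the exact part in types \(S\) and \(H\):
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 &\fe_d\quad(1\le d\le c)&c&\text{basis of }\fc\quad(1\le i\le n)&\fz\\ \hline
 W&W_d&D-1&\text{empty}&0\\
 S&\sum_{i,j}D_{ij}(O_{d+2})&D-2&
   \bigl(\prod_{j\ne i}x_j^{p-1}\bigr)\partial_i&0\\
 H&\{X_h:h\in O_{d+2}\}&D-3&x_i^{p-1}X_{x_i}&kX_M
\end{array}
\]
Here \(\fe_d\ne0\) for \(1\le d\le c\), and \(\fe_d=0\) for \(d>c\).  The
space \(\fc\) has degree \((n-1)(p-1)-1\) in type \(S\) and degree \(p-2\) in
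type \(H\).  The field \(X_M\) has degree \(D-2\).

In types \(S\) and \(H\), choose a form \(\theta\) with linear coefficients
such that \(\dd\theta=\omega\), and set
\[
 \chi(g)=[g\theta-\theta],\qquad K=\{g\in U:\chi(g)=0\}.
\]
This is the Cartier character, with values in \(H^{n-1}_{\dR}(O)\), or the
flux character, with values in \(H^1_{\dR}(O)\).  In type \(W\) set \(K=U\).

\begin{lemma}[Flux]
\label{lem:flux}
The map \(\chi\) is a homomorphism.  In all types, \([U,U]\subseteq K\) and
\(\gr K\subseteq\fe\oplus\fz\).
\end{lemma}

\begin{proof}
Each \(H^i_{\dR}(O)\) is concentrated in one degree and \(g-1\) raises degree,
so \(U\) acts trivially on it.  Hence
\(\chi(gh)=g\chi(h)+\chi(g)=\chi(g)+\chi(h)\).  If \(g\in K\cap U_d\) has
leading field \(X\), then \(\cL_X\theta=\iota_X\omega+\dd\iota_X\theta\) is a
homogeneous component of the exact form \(g\theta-\theta\).  So
\(\iota_X\omega\) is exact.
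\end{proof}

In type \(S\), write \(O_1=V^*\).  The map
\(\ell\mapsto[\ell^{p-1}\dd\ell]\) identifies \(H^1_{\dR}(O)\) with the
Frobenius twist of \(V^*\), so
\(H^{n-1}_{\dR}(O)\simeq(\det V^*)^p\otimes V^{(1)}\).  Linear substitutions
act on \(\omega\) through \(\det V^*\).  Therefore \(\chi\) is equivariant for
conjugation by \(\GL_n\) when its target is regarded as
\((\det V^*)^{p-1}\otimes V^{(1)}\).

\subsection{Shears and the socle line}

For \(X\in W_d\) with \(d\ge1\), let \(\tau_X\) be the automorphism of \(O\)
given by \(v\mapsto v+X(v)\) for \(v\in O_1\).  It exists because every
element of \(\fm\) has zero \(p\)-th power, and its leading field is \(X\).
In type \(H\), the \emph{socle line} is \(Z=U_{D-2}\).

\begin{lemma}[One-parameter families]
\label{lem:shears}
The space \(\fe_1\oplus\fc\oplus\fz\) has a homogeneous basis
\(Y_1,\ldots,Y_N\) such that \(\tau_{\lambda Y_i}\in U\) for all
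\(\lambda\in k\).  In type \(H\) the following also hold.
\begin{enumerate}
\item Each \(Y_i\) is \(X_M\), or \(\ell^2X_\ell\) or \(\ell^{p-1}X_\ell\)
with \(\ell\in O_1\), and \(\lambda\mapsto\tau_{\lambda Y_i}\) is a
homomorphism.
\item The subgroup \(Z\) consists of the \(\tau_{\lambda X_M}\), is central in
\(U\), and lies in \(K\).
\end{enumerate}
\end{lemma}

\begin{proof}
In type \(W\) any basis will do.  In the other types, call a homogeneous field
\(Y=f\partial\in\fg\) a \emph{shear field} if \(\partial\) is a nonzero
constant field and \(\partial f=0\).  In linear coordinates with
\(\partial=\partial_1\), the function \(f\) is free of \(x_1\), and
\(\tau_{\lambda Y}\) adds \(\lambda f\) to \(x_1\) and fixes the other
coordinates.  Thus \(\lambda\mapsto\tau_{\lambda Y}\) is a homomorphism and
\(\tau_{\lambda Y}\omega=\omega+\lambda\cL_Y\omega=\omega\).

The tabulated basis of \(\fc\) consists of shear fields.  Since \(p>3\), the
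cubes of linear forms span \(O_3\).  So \(\fe_1\) is spanned by the shear
fields \(D_{ij}(\ell^3)=3\ell^2D_{ij}(\ell)\), or
\(X_{\ell^3}=3\ell^2X_\ell\).

In type \(H\), the terms of \(\tau_{\lambda X_M}\omega\) quadratic in
\(\lambda\) have coefficients of degree \(2D-4>D\), so
\(\tau_{\lambda X_M}\in U\).  As \(\fg_d=0\) for \(d>D-2\), we have
\(U_{D-1}=1\).  Hence \(Z\) is central and maps isomorphically onto
\(\fg_{D-2}=\fz\).  For \(g\in Z\), the closed form \(g\theta-\theta\) has
coefficients in \(\fm^{D-1}\subseteq\fm^p\), so it is exact.
\end{proof}

In type \(S\), the space \(\fe_1=\fg_1\) is the kernel of the surjective
divergence map \(W_1\to O_1\), and \(\dim\fc=n\).  Therefore
\begin{equation}
\label{eq:N}
 N=\frac{n^2(n+1)}2\quad\text{in types \(W\) and \(S\)},\qquad
 N=\binom{2r+2}3+2r+1\quad\text{in type \(H\)}.
\end{equation}

\section{Main theorems}
\label{sec:main}

Write \(\gamma_j=\gamma_j(U)\).  The following statements are due to Ma
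\cite{Ma}, where the formula for \([\gamma_a,\gamma_b]\) is stated only for
particular pairs \((a,b)\).

\begin{theorem}[Lower central and derived series]
\label{thm:series}
Let \(U\) be of type \(W\), \(S\), or \(H\), and let \(c=D-1\), \(D-2\), or
\(D-3\) accordingly.
\begin{enumerate}
\item For \(j\ge2\) one has \(\gr\gamma_j=\bigoplus_{d\ge j}\fe_d\).  In types
\(W\) and \(S\), \(\gamma_j=U_j\cap K\) for \(j\ge2\).  In type \(H\),
\[
 U_j\cap K=\gamma_j\times Z\qquad(2\le j\le D-2).
\]
\item For all \(a,b\ge1\) one has \([\gamma_a,\gamma_b]=\gamma_{a+b}\).
Moreover,
\[
 U^{(j)}=\gamma_{2^j}\quad(j\ge0),\qquad
 \operatorname{cl}(U)=c,\qquad
 \operatorname{dl}(U)=\lceil\log_2(c+1)\rceil .
\]
\item The same identities hold for the algebraic group \(\bU\), with reduced
subgroups identified with their geometric points.  Also
\(\gamma_j(\bU)(k)=\gamma_j(U)\) for every \(j\ge1\).
\end{enumerate}
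\end{theorem}

\begin{theorem}[Abelianization and finite fields]
\label{thm:finite}
With \(N\) as in \eqref{eq:N}, one has \(U/\gamma_2\simeq(k,+)^N\).  In type
\(W\) the abelianization map is \(j_2:U\to W_1\), and in type \(S\) it is
\[
 (j_2,\chi):U\longrightarrow
 \fg_1\oplus\bigl((\det V^*)^{p-1}\otimes V^{(1)}\bigr).
\]
If \(k=\F_q\) with \(q=p^f\), then \(\Phi(U)=\gamma_2\) and the minimal number
of generators of \(U\) is \(fN\).  In that case the lower \(p\)-central series
\(P_1=U\), \(P_{j+1}=P_j^p[P_j,U]\) satisfies \(P_j=\gamma_j\) for all \(j\).
\end{theorem}

\begin{theorem}[The socle line]
\label{thm:socle}
In type \(H\), for every \(r\ge2\), one has \(Z\cap[U,U]=1\).
\end{theorem}

\section{Homogeneous brackets}
\label{sec:brackets}

Fix \(1\le a\le b\) with \(a+b\le c\), and put
\[
 e=a+b+2,\qquad \fb=[\fe_a,\fe_b].
\]
We show in each type that \(\fb\) contains \(\fe_{a+b}\).

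\subsection{A product identity}

\begin{lemma}[Product identity]
\label{lem:product}
Let \(\{\ ,\ \}\) be any skew-symmetric biderivation of \(O\).  For
\(u,v\in O_1\) put
\[
 T_{u,v}(F)=\{Fu,v\}-\{Fv,u\}.
\]
Then \(T_{u,v}(O_e)\subseteq\{O_{a+2},O_{b+2}\}\).
\end{lemma}

\begin{proof}
By the Leibniz rule,
\[
 \{fu,gv\}-\{fv,gu\}=2fg\{u,v\}+u\{fg,v\}-v\{fg,u\}=T_{u,v}(fg),
\]
and the products \(fg\) with \(f\in O_{a+1}\), \(g\in O_{b+1}\) span \(O_e\).
\end{proof}

\subsection{The special family}

\begin{lemma}[Special brackets]
\label{lem:S}
In type \(S\), \(\fe_{a+b}\subseteq\fb\).
\end{lemma}

\begin{proof}
We first record two ways of producing elements of \(\fb\).  The Poisson
bracket \(\{f,g\}=D_{ij}(f)(g)\) satisfies
\([D_{ij}(f),D_{ij}(g)]=D_{ij}(\{f,g\})\).  For this bracket and
\(l\ne i,j\), we have \(T_{x_l,x_i}=x_l\partial_j\) and
\(T_{x_l,x_j}=-x_l\partial_i\).  Apply these operators to \(x_jh/x_l\) and
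\(x_ih/x_l\), where \(h\in O_e\) is a monomial divisible by \(x_l\).
Lemma~\ref{lem:product} gives
\begin{equation}
\label{eq:S1}
 D_{ij}(h)\in\fb\quad\text{if \(x_l\mid h\) for some \(l\ne i,j\), and }
 (x_ix_j)^{p-1}\nmid h .
\end{equation}

Next, whenever \(\partial_1f=0\), direct expansion gives
\[
 [f\partial_1,D_{23}(g)]=D_{13}(f\partial_2g)-D_{12}(f\partial_3g),
\]
and consequently
\[
 [fx_3\partial_1,D_{23}(gx_2)]-[fx_2\partial_1,D_{23}(gx_3)]
 =D_{12}(fgx_2)+D_{13}(fgx_3).
\]
Take \(f\in O_a\) and \(g\in O_{b+1}\).  The fields \(fx_2\partial_1\) and
\(fx_3\partial_1\) lie in \(\fg_a\), and \(\fg_a=\fe_a\) because
\(a+1\le D/2<(n-1)(p-1)\).  A monomial \(F\in O_{e-1}\) is such a product
\(fg\) as soon as its degree in \(x_1\) is at most \(b+1\).  Thus
\begin{equation}
\label{eq:S2}
 D_{12}(Fx_2)+D_{13}(Fx_3)\in\fb\quad\text{if }\deg_{x_1}F\le b+1 .
\end{equation}

By symmetry it is enough to prove \(D_{12}(h)\in\fb\) for a monomial
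\(h=x^\alpha\in O_e\) with \(\alpha_1\le\alpha_2\).  If \(\alpha_2\le1\), then
\eqref{eq:S1} applies because \(e\ge4\).  Let \(\alpha_2\ge2\).  Since
\(\alpha_1\le e/2\le b+1\), relation \eqref{eq:S2} gives
\[
 D_{12}(h)\equiv-D_{13}(h')\pmod{\fb},\qquad h'=x_3\cdot(h/x_2).
\]
Here \(h'\) is zero or a monomial divisible by \(x_2\).  So \eqref{eq:S1}
finishes the proof unless \(\alpha_1=\alpha_2=p-1\) and \(\alpha_3=p-2\).

In that case \(G=x_3h\) has degree \(p-1\) in each of \(x_1,x_2,x_3\), and the
last congruence reads \(D_{12}(\partial_3G)\equiv D_{31}(\partial_2G)\).  Its
cyclic permutations hold for the same reason.  Hence
\[
 -3D_{12}(h)=3D_{12}(\partial_3G)\equiv
 D_{12}(\partial_3G)+D_{23}(\partial_1G)+D_{31}(\partial_2G)=0
 \pmod{\fb}.\qedhere
\]
\end{proof}

\subsection{The Hamiltonian family}

\begin{lemma}[Poisson brackets]
\label{lem:H}
In type \(H\), \(\{O_{a+2},O_{b+2}\}=O_e\).  Hence
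\(\fe_{a+b}\subseteq\fb\).
\end{lemma}

\begin{proof}
The operators \(T_{u,v}\) preserve \(O_e\).  By Lemma~\ref{lem:product}, they
and their commutators map \(O_e\) into \(\{O_{a+2},O_{b+2}\}\).  For
\(1\le i,j\le r\) with \(i\ne j\),
\[
 T_{x_i,y_j}=x_i\partial_{x_j}+y_j\partial_{y_i},\qquad
 T_{x_i,x_j}=x_j\partial_{y_i}-x_i\partial_{y_j},\qquad
 T_{y_i,y_j}=y_i\partial_{x_j}-y_j\partial_{x_i}.
\]
Since \(r\ge2\), for each \(i\) we may therefore use the two operators
\begin{align*}
 T_{x_i,y_i}&=x_i\partial_{x_i}+y_i\partial_{y_i}+2,\\
 [T_{x_i,y_j},T_{x_j,y_i}]+[T_{x_i,x_j},T_{y_i,y_j}]
 &=2(x_i\partial_{x_i}-y_i\partial_{y_i}).
\end{align*}
They multiply a monomial with exponents \(\alpha,\beta\) in \(x_i,y_i\) by
\(\alpha+\beta+2\) and \(2(\alpha-\beta)\).  Both scalars vanish only when
\(\alpha=\beta=p-1\).  As \(e\le c+2<D\), this cannot happen for every \(i\).
The last assertion follows from \([X_f,X_g]=X_{\{f,g\}}\).
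\end{proof}

\subsection{The Witt--Jacobson family}

\begin{lemma}[Witt--Jacobson brackets]
\label{lem:W}
In type \(W\), \(\fe_{a+b}\subseteq\fb\).
\end{lemma}

\begin{proof}
For \(i\ne j\),
\begin{align*}
 [fx_j\partial_i,gx_i\partial_i]-[fx_i\partial_i,gx_j\partial_i]
 &=2fgx_j\partial_i,\\
 [f\partial_j,g\partial_i]-[f\partial_i,g\partial_j]
 &=\partial_j(fg)\partial_i-\partial_i(fg)\partial_j .
\end{align*}
The first identity, with \(f\in O_a\) and \(g\in O_b\), puts in \(\fb\) every
monomial field of \(W_{a+b}\) other than the \(x_i^{e-1}\partial_i\).  The
second, with \(f=x_i^{a+1}\) and \(g=x_i^bx_j\), gives
\(x_i^{e-1}\partial_i-(e-1)x_i^{e-2}x_j\partial_j\in\fb\), and the last term
is already in \(\fb\).
\end{proof}

\subsection{Generators}

Together, the three lemmas say that in every type
\begin{equation}
\label{eq:brackets}
 \fe_{a+b}\subseteq[\fe_a,\fe_b]\qquad\text{for all }a,b\ge1 .
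\end{equation}

\begin{corollary}[Generation]
\label{cor:generation}
The elements \(\tau_{\lambda Y_i}\) generate \(U\), and
\(\fe_d\subseteq\gr_d\gamma_j\) whenever \(d\ge j\ge1\).
\end{corollary}

\begin{proof}
Let \(G\) be the subgroup they generate, so that
\(\fe_1\oplus\fc\oplus\fz\subseteq\gr G\).  By \eqref{eq:commutator},
\eqref{eq:brackets} and induction, \(\fe_d\subseteq\gr_d\gamma_d(G)\) for all
\(d\).  Thus \(\gr G\supseteq\fg\supseteq\gr U\), and \(G=U\) by
\eqref{eq:comparison}.  Finally, \(\gamma_d\subseteq\gamma_j\) for \(d\ge j\).
\end{proof}

\section{The Hamiltonian socle and the determinant}
\label{sec:socle}

In this section \(U\) has type \(H\).

\subsection{The restricted Weyl algebra}

Let \(B\) be the algebra of linear endomorphisms of
\(k[\xi_1,\ldots,\xi_r]/(\xi_1^p,\ldots,\xi_r^p)\), a matrix algebra of size
\(p^r\).  Define a linear map \(O_1\to B\), \(v\mapsto\hat v\), by
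\(\hat x_i=\partial/\partial\xi_i\) and \(\hat y_i=\xi_i\) for
\(1\le i\le r\).  Then \([\hat u,\hat v]=\{u,v\}\).  These commutators are
scalars and \(p>2\), so Jacobson's formula gives \(\hat v^p=0\).

The \(p^{2r}\) monomials \(\hat y^\beta\hat x^\alpha\) with exponents less
than \(p\) are linearly independent, as one sees by applying a relation to
\(\xi^\alpha\) with \(\alpha\) minimal.  They therefore form a basis of \(B\).
Let \(B_j\) be the span of those of degree at most \(j\).  Let
\(\sigma_j:B_j\to O_j\) kill \(B_{j-1}\) and remove the hats in degree \(j\).
These maps identify the associated graded algebra of \(B\) with \(O\).  For
\(b\in B_i\) and \(b'\in B_j\), the Leibniz rule gives
\begin{equation}
\label{eq:symbol}
 [b,b']\in B_{i+j-2},\qquad
 \sigma_{i+j-2}([b,b'])=\{\sigma_i(b),\sigma_j(b')\}.
\end{equation}
A basis monomial with an exponent less than \(p-1\) is a scalar multiple of a
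commutator: raise that exponent by one and bracket with the conjugate
variable.  So the trace vanishes on the hyperplane \(B_{D-1}\).  Since the
trace is not identically zero,
\begin{equation}
\label{eq:trace}
 \ker(\tr)=B_{D-1}.
\end{equation}

Let \(s\) be a variable.  The \(k[[s]]\)-subalgebra of \(B[[s]]\) generated by
the elements \(\tilde v=s^p\hat v\), \(v\in O_1\), is
\[
 \cA=\Bigl\{\sum_{i\ge0}s^ib_i:\ b_i\in B_{\lfloor i/p\rfloor}\Bigr\}.
\]
There is an isomorphism of algebras
\begin{equation}
\label{eq:reduction}
 \cA/s\cA\xrightarrow{\ \sim\ }O,\qquad
 \sum_is^ib_i\longmapsto\sum_j\sigma_j(b_{pj}),
\end{equation}
which sends \(\tilde v\) to \(v\).  Consider the group
\[
 \cG=\bigl\{g\in1+sB[[s]]:\ g\cA g^{-1}=\cA,\ \det g\in k[[s^{p^r}]]\bigr\}.
\]
Conjugation on \(\cA/s\cA\) defines a homomorphism \(\pi:\cG\to\Aut O\).

\subsection{Lifting the shears}

Put \(E(t)=\sum_{i<p}t^i/i!\).  For \(\ell\in O_1\), \(\lambda\in k\),
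\(m\ge1\) and \(1\le j\le3\), the matrix \(g=E(\lambda s^m\hat\ell^j)\) is
unipotent, so \(\det g=1\).  For any polynomial \(\phi\) one has
\([\phi(\hat\ell),\hat v]=\{\ell,v\}\phi'(\hat\ell)\).  Since
\(E'(t)=E(t)+t^{p-1}\) and \(\hat\ell^p=0\), it follows that
\begin{equation}
\label{eq:conjugation}
 g\tilde vg^{-1}=\tilde v+\{\ell,v\}\cdot
 \begin{cases}
 \lambda s^{m+p}+\lambda^ps^{p(m-p+2)}\tilde\ell^{\,p-1},&j=1,\\
 2\lambda s^m\tilde\ell,&j=2,\\
 3\lambda s^{m-p}\tilde\ell^{\,2},&j=3.
 \end{cases}
\end{equation}
As \(g\) commutes with \(\tilde\ell\), conjugation by \(g^{-1}\) subtracts the
same term.  Hence \(g\in\cG\) whenever the displayed exponents of \(s\) are
nonnegative, and \(g\in\ker\pi\) whenever they are positive.

\begin{lemma}[Lifts of commutators]
\label{lem:lift}
Every element of \([U,U]\) equals \(\pi(g)\) for some \(g\in\cG\) with
\(g\equiv1\pmod{s^{p+1}}\).
\end{lemma}

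\begin{proof}
By \eqref{eq:conjugation},
\[
 \pi\bigl(E(\lambda s^p\hat\ell^3)\bigr)=\tau_{3\lambda\ell^2X_\ell},\qquad
 \pi\bigl(E(\lambda s^{p-2}\hat\ell)\bigr)=\tau_{\lambda^p\ell^{p-1}X_\ell}.
\]
Since \(k\) is perfect, Corollary~\ref{cor:generation} shows that these shears
and the central subgroup \(Z\) generate \(U\).  So every element of \([U,U]\)
lifts to a product of commutators of elements of \(\cG\) that are congruent to
\(1\) modulo \(s^{p-2}\).  Such a product is congruent to \(1\) modulo
\(s^{2p-4}\), and \(2p-4\ge p+1\).
\end{proof}

For \(m\ge1\), let \(\fn_m\) be the additive group of those \(b\in B\) for
which some element of \(\ker\pi\) is congruent to \(1+s^mb\) modulo
\(s^{m+1}\).

\begin{lemma}[Leading terms in the kernel]
\label{lem:kernel}
If \(3\le j<D\) and \(m>p(j-2)\), then \(B_j\subseteq\fn_m\).
\end{lemma}

\begin{proof}
Let \(j=3\), so that \(m>p\).  The kernel of \(\pi\) contains
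\(E(\lambda s^m\hat\ell^i)\) for \(i=1,2,3\).  It also contains the scalar
matrix \(1+\lambda s^m\), whose determinant is \(1+\lambda^{p^r}s^{mp^r}\).
Powers of linear forms span \(O_i\) for \(i\le3\), so \(B_3\subseteq\fn_m\).

Let \(j\ge4\).  By induction, \(B_{j-1}\) lies in both \(\fn_{m-p}\) and
\(\fn_m\).  Since \(\ker\pi\) is normal, taking commutators with
\(E(s^p\hat\ell^3)\) gives \([\hat\ell^3,B_{j-1}]\subseteq\fn_m\).  By
\eqref{eq:symbol}, the symbols of these brackets additively generate
\(\{O_3,O_{j-1}\}\), which is \(O_j\) by Lemma~\ref{lem:H}.
\end{proof}

\subsection{The determinant obstruction}

For \(r\ge2\) we have
\begin{equation}
\label{eq:arithmetic}
 p^r\nmid p(D-2).
\end{equation}
Indeed, for \(r=2\) the number \(D-2=4p-6\) is prime to \(p\).  For \(r\ge3\)
one has \(0<(D-2)/2<rp\le p^{r-1}\).

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
Let \(z\in Z\cap[U,U]\).  Then \(z(v)-v\in O_{D-1}\) for all \(v\in O_1\).  By
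Lemma~\ref{lem:lift}, \(z=\pi(g)\) with
\[
 g\equiv1+s^mb\pmod{s^{m+1}}
\]
for some \(m>p\) and \(b\in B\).  For \(v\in O_1\), the element
\(g\tilde vg^{-1}-\tilde v\) of \(\cA\) maps to \(z(v)-v\) under
\eqref{eq:reduction}, and
\begin{equation}
\label{eq:leading}
 g\tilde vg^{-1}-\tilde v\equiv s^{m+p}[b,\hat v]\pmod{s^{m+p+1}B[[s]]}.
\end{equation}

We claim that \(b\in\fn_m\) if \(m\le p(D-2)\).  For \(b\in B_3\) this is
Lemma~\ref{lem:kernel}.  Otherwise \(b\in B_j\setminus B_{j-1}\) with
\(4\le j\le D\).  Only the constants of \(O\) are killed by all partial
derivatives, so \(\{\sigma_j(b),v\}\ne0\) for some \(v\in O_1\).  Then
\([b,\hat v]\notin B_{j-2}\), and \eqref{eq:leading} together with the
description of \(\cA\) gives \(m\ge p(j-2)\).

Suppose that \(m=p(j-2)\).  Then \(\{\sigma_j(b),v\}\) is the component of
\(z(v)-v\) in degree \(j-1\), which forces \(j=D\).  By \eqref{eq:trace},
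\(\tr b\ne0\).  But
\[
 \det g\equiv1+s^m\tr b\pmod{s^{m+1}},\qquad m=p(D-2),
\]
and by \eqref{eq:arithmetic} this contradicts \(\det g\in k[[s^{p^r}]]\).
Hence \(p(j-2)<m\le p(D-2)\).  In particular \(j<D\), and
Lemma~\ref{lem:kernel} proves the claim.

As long as \(m\le p(D-2)\), we can therefore increase \(m\) by multiplying
\(g\) by an element of \(\ker\pi\).  After finitely many steps \(m>p(D-2)\).
Then the coefficient of \(s^{p(D-1)}\) in \(g\tilde vg^{-1}-\tilde v\) is zero
by \eqref{eq:leading}.  So \(z(v)-v\) has no component of degree \(D-1\), and
\(z=1\).
\end{proof}

\begin{remark}[Rank one]
\label{rem:rank-one}
For \(r=1\), condition \eqref{eq:arithmetic} fails, and so does the theorem.
As observed in \cite{Ma}, the commutator of
\(\tau_{\lambda x^{p-1}\partial_y}\) and \(\tau_{y^{p-1}\partial_x}\) then
lies in \(U_{2p-4}=Z\) and has leading field \(-\lambda X_M\).  Thus
\(Z\subseteq[U,U]\) in rank one.
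\end{remark}

\section{The series and the Frattini quotient}
\label{sec:series}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
(1) Lemma~\ref{lem:flux} gives \(\gr\gamma_2\subseteq\fe\oplus\fz\).  In type
\(H\), Theorem~\ref{thm:socle} says that \(\gr_{D-2}\gamma_2=0\).  So
\(\gr\gamma_2\subseteq\fe\) in every type.  For \(j\ge2\) we have
\(\gamma_j\subseteq U_j\cap\gamma_2\), whence
\(\gr\gamma_j\subseteq\bigoplus_{d\ge j}\fe_d\).
Corollary~\ref{cor:generation} gives equality.

Now apply \eqref{eq:comparison} and Lemma~\ref{lem:flux} to the inclusion
\(\gamma_j\subseteq U_j\cap K\) in types \(W\) and \(S\), and to
\(\gamma_jZ\subseteq U_j\cap K\), for \(j\le D-2\), in type \(H\).  Both
inclusions are equalities.  The product \(\gamma_jZ\) is direct because \(Z\)
is central and meets \(\gamma_2\) trivially.

(2) For \(d\ge a+b\), Corollary~\ref{cor:generation} with
\eqref{eq:brackets} and \eqref{eq:commutator} gives
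\[
 \fe_d\subseteq[\fe_a,\fe_{d-a}]
 \subseteq[\gr_a\gamma_a,\gr_{d-a}\gamma_b]
 \subseteq\gr_d[\gamma_a,\gamma_b].
\]
By (1) and \eqref{eq:comparison}, the inclusion
\([\gamma_a,\gamma_b]\subseteq\gamma_{a+b}\) is an equality.  Induction gives
\(U^{(j)}=\gamma_{2^j}\).  By (1), \(\gamma_j=1\) exactly when \(j>c\), and
this determines the class and the derived length.

(3) Over an algebraic closure \(\bar k\), the abstract commutator subgroup of
two closed connected subgroups is closed and connected, and it is defined over
\(k\) if they are \cite[I,~2.3]{Borel}.  So (1) and (2), applied over
\(\bar k\), are the assertions about \(\bU\).  For \(j\ge2\), the group
\(\gamma_j(\bU)(k)=U\cap\gamma_j(\bU(\bar k))\) contains \(\gamma_j(U)\).  Its
leading fields are \(k\)-rational elements of
\(\bigoplus_{d\ge j}\fe_d\otimes\bar k\), so they lie in \(\gr\gamma_j(U)\).
The two groups coincide by \eqref{eq:comparison}.
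\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The jet \(j_2\) maps \(U\) onto \(\fg_1=\fe_1\) with kernel \(U_2\).  In type
\(W\) this kernel is \(\gamma_2\).  In type \(S\), the kernel of
\((j_2,\chi)\) is \(U_2\cap K=\gamma_2\).  This map is surjective, because for
the tabulated basis fields \(Y\) of \(\fc\) we have
\(\tau_{\lambda Y}\in U_2\) and
\(\chi(\tau_{\lambda Y})=\lambda[\iota_Y\omega]\), and these classes span
\(H^{n-1}_{\dR}(O)\).

In type \(H\), Lemma~\ref{lem:shears} and Corollary~\ref{cor:generation} give
a surjective homomorphism
\[
 k^N\longrightarrow U/\gamma_2,\qquad
 (\lambda_i)\longmapsto\prod_i\tau_{\lambda_iY_i}.
\]
If \((\lambda_i)\ne0\), the leading field of the product is the lowest nonzero
homogeneous component of \(\sum_i\lambda_iY_i\).  It does not belong to
\(\gr\gamma_2=\bigoplus_{d\ge2}\fe_d\), so the homomorphism is injective.

In any group, \(\gamma_j/\gamma_{j+1}\) is a quotient of the \(j\)-th tensor
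power of the abelianization.  Here the abelianization has exponent \(p\), so
\(\gamma_j^p\subseteq\gamma_{j+1}\).  For \(k=\F_q\), induction now gives
\(P_j=\gamma_j\), and in particular \(\Phi(U)=P_2=\gamma_2\).  By Burnside's
basis theorem, the minimal number of generators is \(\dim_{\F_p}k^N=fN\).
\end{proof}

\end{document}
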